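\documentclass{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\L}{\mathrm{L}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Cc}{\mathrm{C}_0^\infty}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\gp}{C_{1,p}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\step}[1]{\medskip\emph{#1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Vanishing interior traces without extension]{Partially vanishing interior traces of Sobolev functions without an extension property}
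\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a closed part of the boundary of an open set $\Omega\subseteq\R^n$. Egert and Tolksdorf characterized $\W^{1,p}_D(\Omega)$ by a vanishing interior trace, assuming an extension property around $\cl{\partial\Omega\setminus D}$. We show that a Sobolev inequality is enough, for all $1\le p<\infty$, and that only the lower limit of the interior averages has to vanish. For $p>1$ the inequality cannot be weakened by any unbounded factor. We also determine exactly when approximation, interior trace and trace of an extension lead to the same space, and we answer the question of Egert and Tolksdorf on Dirichlet parts of dimension larger than $n-1$.
\end{abstract}
\maketitle

\section{Introduction}

\noindent Let $\Omega\subseteq\R^n$, $n\ge2$, be open, let $D\subseteq\partial\Omega$ be closed, and let $1\le p<\infty$. Mixed boundary value problems with a Dirichlet condition on $D$ are posed in the space $\W^{1,p}_D(\Omega)$, the closure in $\W^{1,p}(\Omega)$ of the restrictions to $\Omega$ of functions in $\Cc(\R^n\setminus D)$. We want to recognize its members from the behavior, at points $x\in D$, of the interior averages
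\[
 M_ru(x):=\frac1{|B(x,r)|}\int_{B(x,r)\cap\Omega}|u|\dd y .
\]
Exceptional sets are measured by the capacity
\[
 \gp(E):=\inf\big\{\|\psi\|_{\W^{1,p}(\R^n)}^p:\psi\ge1\text{ on a neighborhood of }E\big\},
\]
which for $p>1$ is comparable to the Bessel capacity.

The model is the theorem of Havin and Bagby \cite[Thm.~9.1.3]{AH}: for $p>1$, a function in $\W^{1,p}(\R^n)$ lies in $\W^{1,p}_D(\R^n)$ precisely when its mean values over $B(x,r)$ tend to zero for $\gp$-almost every $x\in D$. For $D=\partial\Omega$, Swanson and Ziemer \cite{SZ} showed on every open set that $\W^{1,p}_D(\Omega)$ is characterized by
\begin{equation}\label{eq:trace}
 \lim_{r\to0}M_ru(x)=0\qquad\text{for $\gp$-almost every }x\in D.
\end{equation}
See \cite{Swanson} for $p=1$ and \cite{KKST} for metric spaces. Still for $D=\partial\Omega$, Lahti \cite[Sec.~5]{Lahti2} relaxed the limit to a lower limit by means of his refinement \cite{Lahti1} of Federer's criterion for sets of finite perimeter.

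The mixed case is due to Egert and Tolksdorf \cite[Thm.~2.1]{ET}. They take $p>1$ and a bounded domain, and they suppose that \emph{every point of $\cl{\partial\Omega\setminus D}$ has an open neighborhood $U$ such that $U\cap\Omega$ is a $\W^{1,p}$-extension domain}. Their proof passes to extensions and then uses the theorems of Havin--Bagby and Swanson--Ziemer. They also show that on general domains \eqref{eq:trace} is neither necessary nor sufficient. Later, Bechtel, Brown, Haller-Dintelmann and Tolksdorf \cite{BBHT} constructed extension operators for $\W^{1,p}_D(\Omega)$ in geometries that allow cusps arbitrarily close to the \emph{interface} $D\cap\cl{\partial\Omega\setminus D}$. Such an operator does not by itself show that \eqref{eq:trace} is sufficient, because it is only bounded on functions already known to be in $\W^{1,p}_D(\Omega)$. Hinz, Chandler-Wilde and Hewett \cite{HCH} identified kernels of trace operators for very general measures, again for functions that extend to $\R^n$.

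We shall see that the characterization does not depend on extension at all. What it needs is the Sobolev inequality, which we write in the Faber--Krahn form
\begin{equation}\label{eq:FK}\tag{FK}
 \|v\|_{\L^p(\Omega)}\le\kappa\,\big|\{y\in\Omega:v(y)\ne0\}\big|^{1/n}\,\|v\|_{\W^{1,p}(\Omega)}
\end{equation}
so as to treat all $p$ at once. We say that \eqref{eq:FK} holds \emph{globally} if it holds for all $v\in\Cc(\R^n\setminus D)$. For $p<n$ this is equivalent to the embedding $\W^{1,p}_D(\Omega)\subseteq\L^{p^*}(\Omega)$, where $p^*=np/(n-p)$, see \cite{BCLS} or Theorem~\ref{thm:majorant} below. A local version will do.

\begin{assumption}\label{ass}
For $\gp$-almost every $x\in D\cap\cl{\partial\Omega\setminus D}$ there are an open ball $U\ni x$ and a constant $\kappa$ such that \eqref{eq:FK} holds for all $v\in\Cc(U\setminus D)$.
\end{assumption}

This is void if the interface has capacity zero. By Theorem~\ref{thm:exact} it holds for the domains of \cite{ET} and for the bounded domains of \cite{BBHT}. It also holds for every $p$ and every $D$ if $\W^{1,1}(\Omega)\subseteq\L^{n/(n-1)}(\Omega)$, as one sees by applying this embedding to $|v|^p$. Thus it covers John domains \cite{Bojarski} and domains with the cone property \cite{Mazya}. Among these are domains with slits, and domains with an interior cusp at the interface, for which \cite[Sec.~3]{BBHT} shows that no extension operator into $\W^{1,p}_D(\R^n)$ exists.

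Membership in $\W^{1,p}_D(\Omega)$ involves one requirement that is unrelated to boundary values on $D$. We call $u\in\W^{1,p}(\Omega)$ \emph{approximable off $D$} if $\eta u\in\W^{1,p}_D(\Omega)$ for every $\eta\in\Cc(\R^n\setminus D)$. Every member of $\W^{1,p}_D(\Omega)$ has this property. So does every member of $\W^{1,p}(\Omega)$ if smooth functions are locally dense near each point of $\partial\Omega\setminus D$, for instance if $\Omega$ lies on one side of a continuous graph there. No uniformity is needed as one approaches $D$.

Finally, recall that $D$ is \emph{$l$-Ahlfors regular} if the Hausdorff measure $\cH_l(D\cap B(x,r))$ is comparable to $r^l$ for $x\in D$ and $r<1$. For such sets Egert and Tolksdorf replace $\gp$ by $\cH_l$ in \eqref{eq:trace} when $n-p<l\le n-1$, and they ask whether the bound $l\le n-1$ is needed \cite[Rem.~2.3]{ET}. It is, and we give the correct statement for $l>n-1$.

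\section{The main results}

\noindent Functions are real-valued; the complex case follows by taking real and imaginary parts. Sets such as $\{|u|>t\}$ are always understood as subsets of $\Omega$. For measurable $A\subseteq\R^n$ we put
\[
 \Theta(A,x,r):=r^{-n}|A\cap B(x,r)|,\qquad \Theta_*(A,x):=\liminf_{r\to0}\Theta(A,x,r).
\]

\begin{theorem}\label{thm:main}
Let $\Omega\subseteq\R^n$ be open, let $D\subseteq\partial\Omega$ be closed, and let $1\le p<\infty$. Suppose that Assumption~\ref{ass} holds and that $u\in\W^{1,p}(\Omega)$ is approximable off $D$. Then the following are equivalent.
\begin{enumerate}
\item[(i)] $u\in\W^{1,p}_D(\Omega)$.
\item[(ii)] $\lim_{r\to0}M_ru(x)=0$ for $\gp$-almost every $x\in D$.
\item[(iii)] $\liminf_{r\to0}M_ru(x)=0$ for $\gp$-almost every $x\in D$.
\end{enumerate}
If \eqref{eq:FK} holds globally, then there is $\theta=\theta(n,p,\kappa)>0$ such that the next condition can be added to the list.
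\begin{enumerate}
\item[(iv)] $\Theta_*(\{|u|>t\},x)<\theta$ for $\gp$-almost every $x\in D$ and every $t>0$.
\end{enumerate}
\end{theorem}

The implication from (i) to (ii) rests on a substitute for an extension theorem.

\begin{theorem}\label{thm:majorant}
Let $1\le p<\infty$. If \eqref{eq:FK} holds globally, then for each $u\in\W^{1,p}_D(\Omega)$ there is a nonnegative $w\in\W^{1,p}(\R^n)$ with
\[
 |u|\le w\ \text{ a.e.\ on }\Omega,\qquad \|w\|_{\W^{1,p}(\R^n)}\le C(n,p,\kappa)\|u\|_{\W^{1,p}(\Omega)}.
\]
For $p<n$ the existence of such majorants, the global validity of \eqref{eq:FK}, and the embedding $\W^{1,p}_D(\Omega)\subseteq\L^{p^*}(\Omega)$ are equivalent.
\end{theorem}

The first part of \cite[Thm.~2.1]{ET} states that (i) and (ii) are equivalent to the following condition.
\begin{enumerate}
\item[(v)] $u$ has an extension in $\W^{1,p}(\R^n)$ whose mean values over $B(x,r)$ tend to zero as $r\to0$ for $\gp$-almost every $x\in D$.
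\end{enumerate}
We can describe all pairs $(\Omega,D)$ for which this is true.

\begin{theorem}\label{thm:exact}
Let $\Omega$ be a bounded domain, let $D\subseteq\partial\Omega$ be closed, and let $1<p<\infty$. The following are equivalent.
\begin{enumerate}
\item[(A)] Conditions \textup{(i)}, \textup{(ii)} and \textup{(v)} are equivalent for every $u\in\W^{1,p}(\Omega)$.
\item[(B)] There is $C$ such that every $u\in\W^{1,p}(\Omega)$ that vanishes near $D$ has an extension in $\W^{1,p}_D(\R^n)$ of norm at most $C\|u\|_{\W^{1,p}(\Omega)}$.
\end{enumerate}
In this case \eqref{eq:FK} holds globally and every $u\in\W^{1,p}(\Omega)$ is approximable off $D$.
\end{theorem}

For the last result let $X$ be the set of interface points that have no open neighborhood $U$ for which $U\cap\Omega$ is a $\W^{1,p}$-extension domain. In the setting of \cite{ET} this set is empty.

\begin{theorem}\label{thm:hausdorff}
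In the situation of Theorem~\ref{thm:main} let $p>1$ and let $D$ be $l$-Ahlfors regular with $\max\{0,n-p\}<l<n$. Put $d:=\min\{l,n-1\}$. Then \textup{(i)} is equivalent to
\begin{enumerate}
\item[(vi)] $\liminf_{r\to0}M_ru(x)=0$ for $\cH_d$-almost every $x\in D$ and for $\gp$-almost every $x\in X$.
\end{enumerate}
For each $l\in(n-1,n)$ this becomes false if $d$ is replaced by any larger number, even in the setting of \cite{ET} and with limits in place of lower limits.
\end{theorem}

\begin{remark}
For $p>1$ the equivalence of (i) and (ii) fails in general if the constant $\kappa$ in \eqref{eq:FK} is allowed to tend to infinity, however slowly, as $|\{v\ne0\}|\to0$. This is Example~\ref{ex:FK}. So Assumption~\ref{ass} is optimal among inequalities of its type. We do not claim that it is necessary for the equivalence of (i) and (ii) on each individual domain.
\end{remark}

Section~\ref{sec:prelim} contains preliminaries. In Section~\ref{sec:cover} we construct cut-off functions from coverings of superlevel sets. This combines the stopping balls of the boxing inequality \cite{Gustin} with Maz'ya's truncations \cite{Mazya} and with a distribution of levels over scales in the spirit of Kilpel\"ainen and Mal\'y \cite{KM}. Section~\ref{sec:core} is the core of the paper. Like Lahti \cite{Lahti1} we look for a point of positive lower density, but we use neither functions of bounded variation nor a Poincar\'e inequality. The theorems are proved in Section~\ref{sec:proof} and the counterexamples follow in Section~\ref{sec:examples}.

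\section{Preliminaries on Sobolev functions}\label{sec:prelim}

\noindent In Sections~\ref{sec:prelim}--\ref{sec:core} and in the proof of Theorem~\ref{thm:majorant} we allow $D$ to be any closed set disjoint from $\Omega$. This will permit localization. We write $V:=\W^{1,p}_D(\Omega)$ and $\|v\|_{1,p}^p:=\int_\Omega|v|^p+|\nabla v|^p$.

We use three standard facts. First, by mollification,
\begin{equation}\label{eq:local}
 (\chi v)|_\Omega\in V\qquad\text{if }\chi\in\Cc(\R^n\setminus D)\text{ and }v\in\W^{1,p}_{\mathrm{loc}}(\R^n\setminus D).
\end{equation}
Second, if $u\in\W^{1,p}(\Omega)$ is bounded, $0\le\psi_k\le1$ and $\psi_k\to0$ in $\W^{1,p}(\R^n)$, then $\|\psi_ku\|_{1,p}\to0$ by dominated convergence. Third, $\gp$-almost every point is a Lebesgue point of a given function in $\W^{1,p}(\R^n)$, see \cite[Sec.~4.8]{EG} and \cite[Sec.~6.2]{AH}.

The density estimate in the next lemma is of a well-known kind \cite{Carron,HKT}.

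\begin{lemma}\label{lem:density}
If \eqref{eq:FK} holds globally, then it holds for all $v\in V$, and there is $\ep_0=\ep_0(n,p,\kappa)>0$ such that
\[
 \Theta(\Omega,x,r)\ge\ep_0\qquad\big(x\in\cl\Omega,\ 0<r<\min\{1,\dist(x,D)\}\big).
\]
\end{lemma}

\begin{proof}
Let $v_k\in\Cc(\R^n\setminus D)$ converge to $v$ in $V$. For $t>0$ take a smooth $\Phi$ with $\Phi=0$ on $(-\infty,t]$, $0\le\Phi'\le1$ and $\Phi(s)\ge s-2t$. Apply \eqref{eq:FK} to $\Phi(|v_k|)$. Since $\limsup_k|\{|v_k|>t\}|\le|\{v\ne0\}|$, the first claim follows on letting $k\to\infty$ and then $t\to0$.

Testing with $(r-|\cdot-x|)_+$ now gives
\[
 \Theta(\Omega,x,r/2)\le2^{n+p+1}\kappa^p\,\Theta(\Omega,x,r)^{1+p/n}.
\]
Define $\ep_0$ by $2^{n+p+1}\kappa^p\ep_0^{p/n}=1/2$. If $\Theta(\Omega,x,r)<\ep_0$, then $\Theta(\Omega,x,2^{-k}r)\to0$, which is impossible for $x\in\Omega$. The estimate extends to $x\in\cl\Omega$ by continuity.
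\end{proof}

We call $u$ \emph{regular} if it is a nonnegative, bounded, locally Lipschitz function on $\R^n\setminus D$ that vanishes outside a bounded set and satisfies $\|u\|_{1,p}<\infty$. The following reduction is the Meyers--Serrin argument. It does not need \eqref{eq:FK}.

\begin{lemma}\label{lem:smooth}
Let $u$ be approximable off $D$. There are $v\in V$ and regular functions $u_k^\pm$ such that $v+u_k^+-u_k^-\to u$ in $\W^{1,p}(\Omega)$ and
\[
 \Theta_*(\{u_k^\pm>0\},x)\le\Theta_*(\{|u|>1/k\},x)\qquad(x\in D,\ k\ge1).
\]
\end{lemma}

\begin{proof}
Let $(\eta_i)_{i\ge1}\subseteq\Cc(\R^n\setminus D)$ be a locally finite partition of unity on $\R^n\setminus D$, and put $\delta_i:=\min\{1,\dist(\supp\eta_i,D)\}$. Near $\supp\eta_i$ the function $u$ agrees with an element of $V$. Hence there are $\varphi_i\in\Cc(\R^n\setminus D)$ with
\[
 \|\eta_i(u-\varphi_i)\|_{1,p}+\|\eta_i(u-\varphi_i)\|_{\L^1(\Omega)}\le2^{-i}\delta_i^{n+1}.
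\]
Then $\tilde u:=\sum_i\eta_i\varphi_i$ is smooth on $\R^n\setminus D$, and $v:=u-\tilde u=\sum_i\eta_i(u-\varphi_i)$ lies in $V$. For $x\in D$ only terms with $\delta_i<r$ are seen in $B(x,r)$, so $\int_{B(x,r)\cap\Omega}|v|\le r^{n+1}$. Fix $\zeta\in\Cc(\R^n)$ with $\ind_{B(0,1)}\le\zeta\le1$ and set
\[
 u_k^\pm:=\zeta(\cdot/k)\min\{(\pm\tilde u-2/k)_+,k\}.
\]
Then $u_k^+-u_k^-\to\tilde u$ in $\W^{1,p}(\Omega)$. Moreover, $\{u_k^\pm>0\}\subseteq\{|u|>1/k\}\cup\{|v|>1/k\}$, and $\Theta(\{|v|>1/k\},x,r)\le kr$ for $x\in D$.
\end{proof}

\section{A covering argument}\label{sec:cover}

\noindent In this section and the next, \eqref{eq:FK} holds globally, $u$ is regular, and
\[
 A_s:=\{y\in\Omega:u(y)>s\}\qquad(s\ge0).
\]
We work with a parameter $\ep\in(0,\ep_0)$ that is fixed at the end of this section. Constants implicit in $\lesssim$ depend only on $n$ and $p$, and in particular not on $\ep$.

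A \emph{grid ball} is an open ball $B$ with radius $r_B=2^{-j}$, $j\ge0$, and center in $n^{-1/2}2^{-j}\mathbb Z^n$. Each point is within distance $2^{-j-1}$ of such a center. Each point lies in at most $N=N(n)$ of the concentric balls $10B$ with $r_B=2^{-j}$. A \emph{range} is a finite union $J\subseteq(0,\infty)$ of bounded intervals with $|J|>0$.

A grid ball $B$ is \emph{critical at level $s$} if
\begin{equation}\label{eq:critical}
 |A_s\cap B|\ge2^{-n}\ep r_B^n\qquad\text{and}\qquad|A_s\cap10B|\le32^n\ep r_B^n.
\end{equation}
By monotonicity, these levels form an interval. We call $B$ \emph{bad} if there is a range $J$ such that $B$ is critical at every $s\in J$ and
\begin{equation}\label{eq:bad}
 \int_{4B\cap\{u\in J\}}|\nabla u|^p\dd y<\ep|J|^pr_B^{n-p}.
\end{equation}
In the absence of bad balls we can build cut-off functions on $\R^n$ whose energy is controlled by that of $u$ on $\Omega$.

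\begin{proposition}\label{prop:cover}
Let $K\subseteq\R^n$ be bounded, let $J$ be a range, and let $0<R\le1$. Suppose that
\begin{equation}\label{eq:cross}
 \Theta_*(A_s,x)>\ep\quad\text{and}\quad\Theta(A_s,x,\rho)\le\ep\ \text{ for some }\rho\in(0,R]
\end{equation}
whenever $x\in K$ and $s\in J$. Suppose also that no bad ball of radius at most $R/16$ meets $K$. Then there are $w\in\W^{1,p}(\R^n)$ and $f\ge0$ with the following properties.
\begin{enumerate}
\item[(a)] $0\le w\le1$, and $w=1$ on an open set $O\supseteq K$.
\item[(b)] $|\nabla w|\lesssim f$ almost everywhere, and $Rf\gtrsim1$ wherever $w>0$.
\item[(c)] With $K_R$ the open $R$-neighborhood of $K$,
\[
 \ep\int_{\R^n}f^p\dd y+\int_{A_{\sup J}}f^p\dd y\lesssim\frac1{|J|^p}\int_{K_R\cap\{u\in J\}}|\nabla u|^p\dd y.
\]
\end{enumerate}
In particular, $\|w\|_{\W^{1,p}(\R^n)}\lesssim\|f\|_{\L^p(\R^n)}$.
\end{proposition}

\begin{proof}
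Let $\mathcal F$ be the family of grid balls of radius at most $R/16$ that meet $K$. There are finitely many of each radius, so we can list them with nonincreasing radii.

\step{Step 1: Stopping.} Let $x\in K$ and $s\in J$. By \eqref{eq:cross} and continuity there is a smallest $\rho\in(0,R]$ with $\Theta(A_s,x,\rho)=\ep$, and $\Theta(A_s,x,\cdot)>\ep$ on $(0,\rho)$. Take a grid ball $B$ with $\rho/32<r_B\le\rho/16$ and center within $r_B/2$ of $x$. Then $B(x,r_B/2)\subseteq B$ and $10B\subseteq B(x,\rho)$. So $x\in B\in\mathcal F$ and $B$ is critical at level $s$.

\step{Step 2: Selection.} For each $s\in J$ go through the list. Select $B$ if it is critical at level $s$ and $4B$ is disjoint from $4B'$ for all $B'$ selected before. Let $J_B$ be the set of $s\in J$ for which $B$ is selected. By induction along the list, $J_B$ is a finite union of intervals. Put $c_B:=|J_B|/|J|$.

A critical ball that is not selected lies in $9B'$ for some selected $B'$. Hence, by Step~1, for each $s$ the selected balls enlarged by the factor $9$ cover $K$. Integrating over $s\in J$ gives
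\begin{equation}\label{eq:sum}
 \sum_{B\in\mathcal F}c_B\ind_{9B}\ge1\quad\text{on }K.
\end{equation}
The sets $4B\cap\{u\in J_B\}$ are pairwise disjoint subsets of $K_R$. Since no $B\in\mathcal F$ is bad, it follows that
\[
 \ep\sum_{B\in\mathcal F}c_B^pr_B^{n-p}\le\frac1{|J|^p}\int_{K_R\cap\{u\in J\}}|\nabla u|^p\dd y.
\]
Define $f:=\sup_{B\in\mathcal F}c_Br_B^{-1}\ind_{10B}$. Then $f^p\le\sum_Bc_B^pr_B^{-p}\ind_{10B}$. If $c_B>0$, then $|A_{\sup J}\cap10B|\le32^n\ep r_B^n$ by \eqref{eq:critical}. This proves (c).

\step{Step 3: Construction of $w$.} We integrate $f$ along paths, as is customary when comparing modulus and capacity. Let $\mathcal F_k$ consist of the first $k$ balls, let $f_k\le f$ be the corresponding maximum, and put
\[
 O_k:=\Big\{x\in\R^n:\sum_{B\in\mathcal F_k}c_B\ind_{9B}(x)>\frac34\Big\},\quad
 Z_k:=\Big\{x\in\R^n:\sum_{B\in\mathcal F_k}c_B\ind_{10B}(x)\le\frac12\Big\}.
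\]
Let $h_k(x)$ be the infimum of $\int_\gamma f_k\dd s$ over all polygonal paths $\gamma$ from $x$ to $Z_k$. The function $f_k$ is bounded, and locally constant off finitely many spheres. Thus $h_k$ is Lipschitz with $|\nabla h_k|\le f$ almost everywhere.

Let $\gamma$ join $x\in O_k$ to $z\in Z_k$. The balls $B\in\mathcal F_k$ with $x\in9B$ and $z\notin10B$ have total weight $\sum c_B\ge1/4$. For each of them $\gamma$ crosses the annulus $r_B/2<|y-x|<r_B$. This annulus lies in $10B$, so it contributes at least $c_B/2$ to the integral. Different radii give disjoint annuli, and each radius occurs at most $N$ times. Hence $h_k\ge1/(8N)$ on $O_k$.

Put $w_k:=\min\{1,8Nh_k\}$. If $w_k(x)>0$, then $x\notin Z_k$, and therefore
\[
 \frac12<f(x)\sum_{B\in\mathcal F}r_B\ind_{10B}(x)\le2NRf(x).
\]
As $f_k$ increases and $Z_k$ decreases with $k$, the $w_k$ increase to a limit $w$. Both $w_k$ and $|\nabla w_k|$ are dominated by $8Nf\in\L^p(\R^n)$. So $w\in\W^{1,p}(\R^n)$, also for $p=1$, and (b) holds. By \eqref{eq:sum} we have (a) with $O:=\bigcup_kO_k$.
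\end{proof}

A bad ball, on the other hand, produces a function that violates \eqref{eq:FK}. Let $B$ be bad, with radius $r$ and range $J$. Choose $s_*>0$ so that $J_-:=J\cap(0,s_*)$ and $J_+:=J\cap(s_*,\infty)$ have equal measure. Take $\phi\in\Cc(2B)$ with $\ind_B\le\phi\le1$ and $|\nabla\phi|\le2/r$. Define
\[
 T(s):=\frac{|J_+\cap(0,s)|}{|J_+|},\qquad v_B:=\phi\,T(u).
\]
Then $0\le v_B\le1$ and $\{v_B\ne0\}\subseteq A_{s_*}\cap2B$. Moreover,
\begin{equation}\label{eq:vB}
 |\{v_B=1\}\cap B|\ge2^{-n}\ep r^n,\quad|\{v_B\ne0\}|\le32^n\ep r^n,\quad\|v_B\|_{1,p}^p\lesssim\ep r^{n-p}.
\end{equation}
The first bound is \eqref{eq:critical} with levels tending to $\sup J_+$, and the second is \eqref{eq:critical} with a level in $J_-$. The third follows from the second, from \eqref{eq:bad}, and from $\nabla T(u)=|J_+|^{-1}\ind_{J_+}(u)\nabla u$.

Now suppose that some $v\in V$ satisfies
\begin{equation}\label{eq:forbidden}
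 |\{v=1\}|\ge2^{-n-1}\ep r^n,\quad|\{v\ne0\}|\le32^n\ep r^n,\quad\|v\|_{1,p}^p\le C_0\,\ep r^{n-p}.
\end{equation}
Then \eqref{eq:FK} yields $2^{-n-1}\le32^pC_0\kappa^p\ep^{p/n}$. Let $C_0=C_0(n,p)$ be the larger of the implicit constants in \eqref{eq:vB} and in \eqref{eq:energy} below; neither estimate uses smallness of $\ep$ beyond $\ep<\ep_0$. We fix $\ep=\ep(n,p,\kappa)\in(0,\ep_0)$ so small that the last inequality is false. Thus \emph{no $v\in V$ satisfies \eqref{eq:forbidden} for any $r>0$}.

\section{Small lower density at every Dirichlet point}\label{sec:core}

\noindent We keep the setting of Section~\ref{sec:cover} and treat the case without exceptional set.

\begin{proposition}\label{prop:core}
There is $\theta=\theta(n,p,\kappa)>0$ such that every regular $u$ with $\Theta_*(A_0,x)<\theta$ for all $x\in D$ belongs to $V$.
\end{proposition}

\begin{proof}
With a number $\lambda=\lambda(n,p)\in(0,1]$ to be chosen in Step~1, set
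\[
 a:=\frac{\ep}{4\cdot20^n},\qquad\theta:=a\Big(\frac\lambda8\Big)^n,
\]
and for $R>0$ let
\[
 G_R:=\{x\in\R^n:\Theta(A_0,x,\rho)\ge a\text{ for all }\rho\in(0,R]\}.
\]
This is a closed subset of $\cl\Omega$. It is disjoint from $D$ because $\theta\le a$.

\step{Step 1: If $B$ is a bad ball of radius $r$, then some bad ball of radius at most $r/16$ meets $G_{\lambda r}\cap\cl{2B}$.} Suppose not. Put $R:=\lambda r$ and $G:=G_R$, and let $J_\pm$, $s_*$ and $v_B$ be as above. We shall cut $v_B$ off along the boundary of $G$ and obtain an element of $V$ that satisfies \eqref{eq:forbidden}. Since $u$ is continuous off $D$, the sets
\[
 S:=\{x\in G\cap\cl{2B}:u(x)\ge s_*\},\qquad K:=S\cap\cl{\Omega\setminus G}
\]
are compact.

We check \eqref{eq:cross} for $x\in K$ and $s\in J_-$. As $u(x)>s$, both $A_s$ and $A_0$ coincide with $\Omega$ near $x$. Lemma~\ref{lem:density} gives $\Theta_*(A_s,x)\ge\ep_0>\ep$. Next, take $y_i\in\Omega\setminus G$ with $y_i\to x$, and $\rho_i\le R$ with $\Theta(A_0,y_i,\rho_i)<a$. By the same lemma the $\rho_i$ stay away from zero. A limit point $\rho\in(0,R]$ satisfies $\Theta(A_s,x,\rho)\le\Theta(A_0,x,\rho)\le a\le\ep$.

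So Proposition~\ref{prop:cover} applies to $K$, $J_-$ and $R$. Since $K_R\subseteq4B$, part (c) and \eqref{eq:bad} give $\int_{A_{s_*}}f^p\lesssim\ep r^{n-p}$. By (b),
\begin{equation}\label{eq:w}
 \int_{A_{s_*}}|\nabla w|^p\dd y\lesssim\ep r^{n-p},\qquad|A_{s_*}\cap\{w>0\}|\lesssim\lambda^p\ep r^n.
\end{equation}
We fix $\lambda$ so that the last measure is at most $2^{-n-2}\ep r^n$.

The compact set $S\setminus O$ is disjoint from the closed set $D\cup\cl{\Omega\setminus G}$. Choose $\chi\in\Cc(\R^n\setminus D)$ equal to $1$ on the first set and to $0$ on the second. By \eqref{eq:local},
\[
 v:=\chi(1-w)v_B\in V.
\]
Any point of $\Omega\cap G$ at which $(1-w)v_B\ne0$ lies in $S\setminus O$. Therefore $v=(1-w)v_B$ on $\Omega\cap G$, while $v=0$ on $\Omega\setminus G$. Gradients of Sobolev functions agree almost everywhere on a set where the functions agree, so $\nabla\chi$ does not contribute to $\nabla v$. From \eqref{eq:vB} and \eqref{eq:w} we obtain
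\begin{equation}\label{eq:energy}
 \|v\|_{1,p}^p\le\|(1-w)v_B\|_{1,p}^p\lesssim\ep r^{n-p}.
\end{equation}

It remains to see that $G$ contains enough of $A_0$. Each $x\in B\setminus G$ is the center of a ball of radius $\rho\le r$ with $\Theta(A_0,x,\rho)<a$. By Vitali's lemma, countably many such balls $B(x_i,\rho_i)$ cover $B\setminus G$ while the balls $B(x_i,\rho_i/5)\subseteq2B$ are disjoint. Hence
\[
 |(A_0\cap B)\setminus G|\le a\sum_i\rho_i^n\le10^nar^n=2^{-n-2}\ep r^n.
\]
Removing this set and $A_{s_*}\cap\{w>0\}$ from $\{v_B=1\}\cap B$ leaves a set of measure at least $2^{-n-1}\ep r^n$ on which $v=1$. Also $\{v\ne0\}\subseteq\{v_B\ne0\}$. So $v$ satisfies \eqref{eq:forbidden}, a contradiction.

\step{Step 2: There are no bad balls.} Otherwise Step~1 yields bad balls $B_k$ with radii $r_{k+1}\le r_k/16$ and points
\[
 x_k\in B_{k+1}\cap\cl{2B_k}\cap G_{\lambda r_k}.
\]
Then $|x_k-x_{k+1}|\le3r_{k+1}$, so the $x_k$ converge to a point $x$ with $|x-x_k|\le4r_{k+1}$. If $8r_{k+1}\le\rho\le8r_k$, then $B(x_k,\lambda\rho/8)\subseteq B(x,\rho)$ and $\lambda\rho/8\le\lambda r_k$. Thus $\Theta(A_0,x,\rho)\ge a(\lambda/8)^n=\theta$ for all small $\rho$. By hypothesis, $x\notin D$. But then $2B_k$ is disjoint from $D$ for large $k$, and $v_{B_k}\in V$ by \eqref{eq:local}. In view of \eqref{eq:vB}, this function satisfies \eqref{eq:forbidden}, a contradiction.

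\step{Step 3: Approximation.} Let $t>0$ and $0<R\le1$. By hypothesis,
\[
 U_R:=\{x\in\R^n:\dist(x,D)<R\text{ and }\Theta(A_0,x,\rho)<\ep\text{ for some }\rho\le R\}
\]
is an open neighborhood of $D$. Condition \eqref{eq:cross} holds for $K:=U_R\cap A_t$ and $J:=(0,t)$, because the sets $A_s$ are open. By Step~2, Proposition~\ref{prop:cover} provides $w_R$ with $0\le w_R\le1$, $w_R=1$ on $K$, and
\[
 \|w_R\|_{\W^{1,p}(\R^n)}^p\lesssim\frac1{\ep t^p}\int_{\{\dist(\cdot,D)<2R\}}|\nabla u|^p\dd y\longrightarrow0\qquad(R\to0).
\]
On $\Omega$ the function $(1-w_R)(u-t)_+$ vanishes outside $\cl{A_t}\setminus U_R$, which is a compact subset of $\R^n\setminus D$. So it lies in $V$ by \eqref{eq:local}. Letting $R\to0$ gives $(u-t)_+\in V$, and letting $t\to0$ gives $u\in V$.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\subsection*{Proof of Theorem~\ref{thm:majorant}}
Every element of $V$ is the sum of a series of functions in $\Cc(\R^n\setminus D)$ whose norms add up to at most twice its norm. It therefore suffices to majorize $u:=|\varphi|$ for $\varphi\in\Cc(\R^n\setminus D)$. This $u$ is regular. It has no bad balls, since $v_B$ would lie in $V$.

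For $k\in\mathbb Z$ apply Proposition~\ref{prop:cover} with $R=1$, $J=(2^k,2^{k+1})$ and
\[
 K=K^k:=\{x\in A_{2^{k+1}}:\Theta(A_{2^k},x,1)\le\ep\}.
\]
We obtain $w_k\ge0$ with $w_k=1$ on $K^k$ and $\sum_k\|2^kw_k\|_{\W^{1,p}(\R^n)}^p\lesssim\ep^{-1}\|u\|_{1,p}^p$. With $\zeta\in\Cc(\R^n)$, $\zeta\ge\ind_{B(0,1)}$, put
\[
 w:=\sup_k2^{k+2}w_k+\frac4\ep\,\zeta*(\ind_\Omega u).
\]
The $p$-th power of the Sobolev norm of a supremum is at most the sum of the $p$-th powers. Together with Young's inequality this gives the norm bound. Let $x\in\Omega$ with $2^{k+1}<u(x)\le2^{k+2}$. If $x\in K^k$, then the first term of $w(x)$ is at least $u(x)$. Otherwise $\zeta*(\ind_\Omega u)(x)\ge2^k\ep$, and the second term is at least $u(x)$.

For $p<n$, majorants and the Sobolev inequality on $\R^n$ give $V\subseteq\L^{p^*}(\Omega)$. This embedding implies \eqref{eq:FK} by H\"older's inequality. \qed

\subsection*{Proof of Theorem~\ref{thm:main}}
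Call an open ball $U$ \emph{good} if \eqref{eq:FK} holds on $\Cc(U\setminus D)$ with some constant. This means that it holds globally for the pair
\[
 \Omega':=\Omega\cap U,\qquad D':=D\cup(\R^n\setminus U).
\]
Extension by zero maps $\W^{1,p}_{D'}(\Omega')$ into $V$, and multiplication by $\eta\in\Cc(U)$ maps $V$ into $\W^{1,p}_{D'}(\Omega')$. If $U\cap\partial\Omega\subseteq D$, then $\Cc(U\setminus D)$ restricts into $\Cc(\Omega)$, so $U$ is good by the classical inequality on $\R^n$. By Assumption~\ref{ass}, the good balls therefore cover $D$ up to a set $E_0$ of capacity zero.

\step{\textup{(i) $\Longrightarrow$ (ii)}.} Let $U$ be good and let $\eta\in\Cc(U)$. Choose $\varphi_k\in\Cc(U\setminus D)$ with $\|\eta u-\varphi_k\|_{1,p}\le4^{-k}$. Let $w_k$ be the majorant of $\eta u-\varphi_k$ from Theorem~\ref{thm:majorant} for $(\Omega',D')$. Then $w:=\sum_k2^kw_k\in\W^{1,p}(\R^n)$. If $x\in D$ is a Lebesgue point of $w$, then, as $\varphi_k$ vanishes near $x$,
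\[
 \limsup_{r\to0}M_r(\eta u)(x)\le2^{-k}\lim_{r\to0}\fint_{B(x,r)}w\dd y
\]
for every $k$. So $M_r(\eta u)\to0$ at $\gp$-almost every point of $D$. It remains to note that $D\setminus E_0$ is covered by countably many open sets on each of which some such $\eta$ equals $1$.

\step{\textup{(ii) $\Longrightarrow$ (iii) $\Longrightarrow$ (iv)}.} The first implication is trivial. By Chebyshev's inequality, (iii) even gives $\Theta_*(\{|u|>t\},x)=0$ for $\gp$-almost every $x\in D$ and all $t>0$.

\step{\textup{(iii) $\Longrightarrow$ (i)}.} By Lemma~\ref{lem:smooth} we may assume that $u$ is regular and that $\Theta_*(\{u>0\},x)=0$ for all $x\in D\setminus E$, where $E\supseteq E_0$ has capacity zero. Take $\psi_k\to0$ in $\W^{1,p}(\R^n)$ with $0\le\psi_k\le1$ and $\psi_k=1$ on an open set $O_k\supseteq E$. It suffices to prove $(1-\psi_k)u\in V$ for each $k$.

The compact set $\cl{\{u>0\}}\setminus O_k$ is covered by $\R^n\setminus D$ and finitely many good balls. By a partition of unity and \eqref{eq:local} we need only consider
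\[
 u':=\eta(1-\psi_k)u,\qquad\eta\in\Cc(U),\quad U\text{ good}.
\]
This function is approximable off $D'$ by \eqref{eq:local}. It vanishes near $E$ and near $\R^n\setminus U$, so $\Theta_*(\{u'\ne0\},x)=0$ for \emph{every} $x\in D'$. Lemma~\ref{lem:smooth} and Proposition~\ref{prop:core}, applied to $(\Omega',D')$, give $u'\in\W^{1,p}_{D'}(\Omega')$. Hence $u'\in V$.

\step{\textup{(iv) $\Longrightarrow$ (i)}.} Now all balls are good with the same $\kappa$. Let $\theta$ be as in Proposition~\ref{prop:core} and repeat the last argument with `$\Theta_*<\theta$' in place of `$\Theta_*=0$'. \qed

\subsection*{Proof of Theorem~\ref{thm:exact}}
By the Havin--Bagby theorem, (v) says that $u$ has an extension in $\W^{1,p}_D(\R^n)$. In particular, (v) always implies (i).

\step{\textup{(A) $\Longrightarrow$ (B)}.} Since (i) implies (v), the restriction map $\W^{1,p}_D(\R^n)\to V$ is onto. Functions that vanish near $D$ satisfy (ii) and so lie in $V$. The open mapping theorem gives (B).

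\step{\textup{(B) $\Longrightarrow$ (A)}.} By (B), functions that vanish near $D$ lie in $V$, so every $u$ is approximable off $D$. Summing a series, we see that every element of $V$ has an extension in $\W^{1,p}_D(\R^n)$ whose norm is larger by a factor of at most $2C$. Thus (i) implies (v). By Theorem~\ref{thm:main} it remains to prove that \eqref{eq:FK} holds globally. For $p<n$ this follows from the inequalities of Sobolev and H\"older.

Let $p\ge n$, and let implicit constants depend also on $C$. Consider $B=B(x,R)$ with $x\in\Omega$ and $R\le R_0:=\min\{1,\frac12\diam\Omega\}$, and denote mean values by a subscript. We claim that for a small $\delta=\delta(n,p,C)>0$,
\begin{equation}\label{eq:claim}
 \delta|g_B|^pR^{n-p}\le\int_B|\nabla g|^p\dd y\qquad\text{if }g\in\W^{1,p}_D(\R^n),\ |\{g\ne0\}|\le\delta R^n.
\end{equation}
Recall that $\{g\ne0\}$ is a subset of $\Omega$.

Suppose that \eqref{eq:claim} fails, and normalize $g_B=1$. Poincar\'e's inequality gives $\int_B|g-1|^p\lesssim\delta R^n$, and hence $\int_{B\cap\Omega}|g|^p\lesssim\delta R^n$. Let $\eta\in\Cc(\frac34B)$ be radial about $x$, with $\ind_{\frac12B}\le\eta\le1$ and $|\nabla\eta|\lesssim1/R$. Then $\eta g\in V$ and $\|\eta g\|_{1,p}^p\lesssim\delta R^{n-p}$. Let $h$ be an extension of $(\eta g)|_\Omega$ of comparable norm. The function $F:=h+\eta(1-g)$ satisfies
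\[
 F=\eta\ \text{ on }\Omega,\qquad\int_B|\nabla F|^p\dd y\lesssim\delta R^{n-p}.
\]
Since $\Omega$ is connected, it meets each sphere $\partial B(x,\rho)$, $\rho<R$, in a nonempty relatively open set. On each of these spheres $\eta$ is constant. As $p>n-1$, we may apply Morrey's inequality to $F$ on almost all of them and integrate in $\rho$. This gives $\int_B|F-\eta|^p\lesssim R^p\int_B|\nabla F|^p$. Together with Poincar\'e's inequality for $F$ we find
\[
 R^n\lesssim\int_B|\eta-F_B|^p\dd y\lesssim\delta R^n,
\]
which is absurd for small $\delta$. This proves \eqref{eq:claim}.

Now let $v\in V\setminus\{0\}$, let $g\in\W^{1,p}_D(\R^n)$ be an extension of comparable norm, and define $R$ by $|\{v\ne0\}|=\delta R^n$. If $R>R_0$, then \eqref{eq:FK} holds with $\kappa=\delta^{-1/n}R_0^{-1}$. Otherwise \eqref{eq:claim} and Poincar\'e's inequality give $\int_B|g|^p\lesssim R^p\int_B|\nabla g|^p$ for all balls $B$ of radius $R$ centered in $\Omega$. Summing over a covering of $\Omega$ with bounded overlap yields \eqref{eq:FK}. \qed

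\subsection*{Proof of Theorem~\ref{thm:hausdorff}}
We use two known facts. Sets of capacity zero are $\cH_s$-null for $s>\max\{0,n-p\}$, see \cite[Ch.~5]{AH}. And if the Lebesgue values of $v\in\W^{1,p}(\R^n)$ vanish $\cH_l$-almost everywhere on our Ahlfors regular set $D$, then they vanish $\gp$-almost everywhere on $D$, see \cite[Cor.~4.5]{BMMM} or \cite[Sec.~2]{HCH}. The first fact shows that (ii) implies (vi).

Conversely, assume (vi) and let $x_0\in D\setminus X$. Note that $\cH_d$-null sets are null for both $\cH_l$ and $\cH_{n-1}$. For a suitable neighborhood $U$ of $x_0$, and $\eta\in\Cc(U)$ equal to $1$ near $x_0$, we construct an extension $v\in\W^{1,p}(\R^n)$ of $\eta u$ whose Lebesgue values vanish $\cH_l$-almost everywhere on $D$.

If $x_0$ is not in the interface, take a ball $U$ with $U\cap\partial\Omega\subseteq D$. Then $\eta u\in\W^{1,1}(\Omega)$, and $\liminf_{r\to0}M_r(\eta u)=0$ holds $\cH_{n-1}$-almost everywhere on $\partial\Omega$, hence $C_{1,1}$-almost everywhere. Theorem~\ref{thm:main} with exponent $1$ and Dirichlet part $\partial\Omega$ gives $\eta u\in\W^{1,1}_0(\Omega)$. So the zero extension $v$ is weakly differentiable, and $v$ and $\nabla v$ are $p$-integrable. Its value is zero at each Lebesgue point where $\liminf_{r\to0}M_ru=0$.

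If $x_0$ is in the interface, take $U$ such that $U\cap\Omega$ is an extension domain, and let $v$ be $\eta$ times an extension of $u|_{U\cap\Omega}$. Extension domains satisfy the measure density condition \cite[Thm.~2]{HKT}, so $\Theta_*(\Omega,x)>0$ for $x\in D\cap U$. Again $v$ has the value zero at each Lebesgue point $x\in D$ where $\liminf_{r\to0}M_ru(x)=0$.

By the second fact, in both cases $M_ru\to0$ at $\gp$-almost every point of $D$ near $x_0$. A countable covering of $D\setminus X$, together with the hypothesis on $X$, gives (iii) and hence (i). The last assertion of the theorem is Example~\ref{ex:dim}. \qed

\begin{remark}
Suppose that (B) holds and that $D$ is $l$-Ahlfors regular with $\max\{0,n-p\}<l<n$. Then the two remaining characterizations in \cite[Thm.~2.1]{ET} persist as well. The two facts above allow us to replace $\gp$ by $\cH_l$ in (v). Next, (v) implies $u/\dist(\cdot,D)\in\L^p(\Omega)$ by Hardy's inequality for open sets with uniformly $p$-fat complement \cite{Lewis}, applied to a large ball with $D$ removed. Conversely, if $u/\dist(\cdot,D)\in\L^p(\Omega)$, then $u$ is the limit of the functions $u\min\{1,(k\dist(\cdot,D)-1)_+\}$, which lie in $V$ by (B).
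\end{remark}

\section{Counterexamples}\label{sec:examples}

\noindent The first example answers the question in \cite[Rem.~2.3]{ET}. It hides a flat piece of dimension $n-1$ inside an Ahlfors regular set of larger dimension.

\begin{example}\label{ex:dim}
Let $n-1<l<n$ and $1<p<\infty$. Let $\mathcal C\subseteq[0,1]^n$ be the Cantor set obtained by repeatedly keeping the $2^n$ corner cubes of relative side length $2^{-n/l}<1/2$. It is $l$-Ahlfors regular. Let $\mathcal Q$ be the family of cubes $Q=Q'\times[2^{-j},2^{1-j}]$, where $j\ge0$ and $Q'\subseteq[0,1]^{n-1}$ is a closed dyadic cube of side length $\ell(Q)=2^{-j}$. Let $\mathcal C_Q$ be the scaled copy of $\mathcal C$ in $Q$, and put
\[
 F:=[0,1]^{n-1}\times\{0\},\qquad D:=F\cup\bigcup_{Q\in\mathcal Q}\mathcal C_Q,\qquad\Omega:=(-3,3)^n\setminus D.
\]
The set $D$ is compact and its projection to the last axis is nowhere dense. Hence $D\subseteq\partial\Omega$. Also, each point of $\Omega$ can be moved slightly in the vertical direction and then horizontally out of $[0,1]^{n-1}\times[0,2]$, so $\Omega$ is connected. The rest of $\partial\Omega$ is the boundary of a cube and has positive distance from $D$. Thus the hypothesis of \cite{ET} is satisfied.

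We check that $D$ is $l$-Ahlfors regular. Let $x\in D$ and $r<1$. The ball $B(x,r)$ meets boundedly many cubes with $\ell(Q)\ge r$, and $\lesssim(2^jr)^{n-1}$ cubes with $\ell(Q)=2^{-j}<r$. Since $l>n-1$, we have $\cH_l(F)=0$ and
\[
 \cH_l(D\cap B(x,r))\lesssim r^l+\sum_{2^{-j}<r}(2^jr)^{n-1}2^{-jl}\lesssim r^l.
\]
If $x\in\mathcal C_Q$ for some $Q$ with $r\le10\sqrt n\,\ell(Q)$, then the lower bound follows from that for $\mathcal C$. Otherwise $B(x,r)$ contains a cube of $\mathcal Q$ whose side length lies between $r/(20\sqrt n)$ and $r/(10\sqrt n)$, namely one on the vertical line through $x$. The lower bound follows again.

Take $\varphi\in\Cc((0,1)^{n-1}\times(-1,1))$ not identically zero on $F$. Let $u:=\varphi$ for $y_n<0$ and $u:=0$ elsewhere. Then $u\in\W^{1,p}(\Omega)$, and $u$ vanishes near every point of $D\setminus F$. So $M_ru\to0$ holds $\cH_s$-almost everywhere on $D$ for every $s>n-1$, in particular for $s=l$. On the other hand, the trace on $F$ from the cube $(0,1)^{n-1}\times(-1,0)$ vanishes for all members of $\W^{1,p}_D(\Omega)$, but not for $u$.
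\end{example}

The second example shows that \eqref{eq:FK} cannot be relaxed. It sharpens the idea of \cite[Ex.~6.2]{ET}, where a thin branching domain reaches $D$ with density zero.

\begin{example}\label{ex:FK}
Let $1<p<\infty$ and let $\omega:(0,\infty)\to[1,\infty)$ satisfy $\omega(m)\to\infty$ as $m\to0$. We construct a bounded domain $\Omega$ and a closed set $D\subseteq\partial\Omega$ such that
\begin{equation}\label{eq:weakFK}
 \|v\|_{\L^p(\Omega)}\lesssim\omega(m)\,m^{1/n}\|\nabla v\|_{\L^p(\Omega)}\qquad\big(v\in\Cc(\R^n\setminus D),\ m=|\{v\ne0\}|>0\big),
\end{equation}
while the constant function $1$, which is approximable off $D$, satisfies (ii) at every point of $D$ and violates (i).

Since $p>1$, we can fix $\sigma<1/2$ so close to $1/2$ that $q:=(2^{1-n}\sigma^{p-n})^{1/p}<1$. Let $E_j\subseteq[0,1]^{n-1}$ be the union of the $2^{j(n-1)}$ cubes of side length $\sigma^j$ in the corner Cantor construction with ratio $\sigma$. Choose integers $\tau_j\to\infty$ with $\tau_0=1$ and $\tau_j\le\tau_{j+1}\le\tau_j+1$, growing so slowly that $\tau_j\le\omega(m)$ whenever $m\le\sigma^{(j-1)n}$. Put
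\[
 L_j:=\tau_j\sigma^j,\qquad t_j:=\sum_{i\ge j}L_i,\qquad\Omega_j:=E_j\times[t_{j+1},t_j],
\]
and note that $t_j\lesssim L_j$. Let $\Omega$ be the interior of $\bigcup_j\Omega_j$ and let $D:=(\bigcap_jE_j)\times\{0\}$. Thus $\Omega$ is a tree of boxes, each with $2^{n-1}$ children attached to its bottom face.

Let $x\in D$ and let $r$ be small. Define $j$ and $i$ by $t_{j+1}<r\le t_j$ and $\sigma^{i+1}<r\le\sigma^i$. Then $\sigma^i>\tau_{j+1}\sigma^{j+1}$, so $j-i\to\infty$ as $r\to0$. The set $\Omega\cap B(x,r)$ is contained in $E_j\times(0,r)$ and lies above boundedly many cubes of $E_i$. Hence $\Theta(\Omega,x,r)\lesssim(2\sigma)^{(n-1)(j-i)}\to0$. This is (ii) for the constant function.

Next, let $v\in\Cc(\R^n\setminus D)$. For a box $P$ let $v_P$ be the mean of $v$, and put $g_P:=(\fint_P|\nabla v|^p)^{1/p}$. Let $P\subseteq\Omega_j$ and let $P'$ be a child of $P$. The top face of $P'$ is the fraction $\sigma^{n-1}$ of the bottom face of $P$. We map each of the two boxes affinely onto the unit cube and use the Poincar\'e and trace inequalities there. This gives
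\[
 \Big(\fint_P|v-v_P|^p\Big)^{1/p}\lesssim L_jg_P,\qquad|v_P-v_{P'}|\lesssim L_jg_P+L_{j+1}g_{P'}.
\]
As $v=0$ on $\Omega_i$ for large $i$, we can telescope along the branches and average over them. Minkowski's inequality yields
\[
 \Big(\fint_{\Omega_j}|v|^p\Big)^{1/p}\lesssim\sum_{i\ge j}L_i\Big(\fint_{\Omega_i}|\nabla v|^p\Big)^{1/p}.
\]
Now $|\Omega_j|=2^{j(n-1)}\sigma^{jn}\tau_j$, so that
\[
 \frac{L_i}{L_j}\Big(\frac{|\Omega_j|}{|\Omega_i|}\Big)^{1/p}=\Big(\frac{\tau_i}{\tau_j}\Big)^{1-1/p}q^{i-j}\le(1+i-j)\,q^{i-j}.
\]
Thus $\|v\|_{\L^p(\Omega_j)}\lesssim L_j\|\nabla v\|_{\L^p(\Omega)}$, and therefore
\begin{equation}\label{eq:friedrichs}
 \|v\|_{\L^p(\bigcup_{j\ge k}\Omega_j)}\lesssim L_k\|\nabla v\|_{\L^p(\Omega)}\qquad(k\ge0).
\end{equation}
For $k=0$ this shows, by density, that $1\notin\W^{1,p}_D(\Omega)$.

To prove \eqref{eq:weakFK}, let $k\ge0$ be minimal with $\sigma^{kn}<2m$. Then $L_k\le\omega(m)(2m)^{1/n}$, so \eqref{eq:friedrichs} takes care of the generations $j\ge k$. For $j<k$ the set $\Omega_j$ splits into cubes $Q$ of volume $\sigma^{jn}\ge2m$. On each of them $v$ vanishes on at least half of the volume, and \cite[Lem.~7.12 \& 7.16]{GT} give $\|v\|_{\L^p(Q)}\lesssim m^{1/n}\|\nabla v\|_{\L^p(Q)}$. Summing $p$-th powers completes the proof of \eqref{eq:weakFK}.
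\end{example}

\end{document}
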